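\documentclass[11pt,a4paper]{article}
\usepackage[hmargin=2.7cm,vmargin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{parskip}
\newcommand{\er}{\mathbb{R}}
\newcommand{\pp}{\partial}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\tp}{\mathsf{t}}
\newcommand{\bt}{\mathsf{b}}
\newcommand{\hu}{\hat u}
\newcommand{\hv}{\hat v}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\suml}{\sum_{\mathrm{left}}}
\newcommand{\sumr}{\sum_{\mathrm{right}}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Critical limits of non-intersecting Brownian motions:\\ only the Airy, Pearcey and tacnode types occur}
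\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider non-intersecting Brownian bridges with arbitrary starting and ending positions, near a point of the time-space plane where a gap between the paths opens. We prove that, up to finitely many added paths, there are only two possibilities for the local limit. Either it is of tacnode type: two independent ensembles of Airy type, conditioned not to meet. Or the derivative of its kernel has rank $1$, and the Fourier transform of its density is given explicitly by a function of Pearcey or Airy type. These functions are infinite products of order at most four, with at most one essential singularity on the real line. No choice of endpoints produces a higher order critical point. The proof combines total positivity with the Galilean invariance of the model.
\end{abstract}

\section{Introduction}

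Take a large number of Brownian motions, prescribe their positions at two times, and condition them not to collide in between. The paths occupy a region of the time-space plane, and three microscopic processes have been found on its boundary. The Airy process \cite{PS} appears at a regular edge, the Pearcey process \cite{TW} at a cusp, and the tacnode process \cite{AFvM,DKZ,FV,Joh} where two groups of paths touch. Each has variants in which some paths, called wanderers, pass from one group to another or leave along straight lines \cite{ADvMV,AFvM10,BP,BL,Dim}.

The tacnode kernel was found in two forms, by a $4\times4$ Riemann-Hilbert problem and by Airy resolvents. Delvaux \cite{Del} proved that they agree, by showing that in both forms a derivative of the kernel has rank $2$. For the Airy and Pearcey kernels the derivative along the space direction has rank $1$.

All these results concern special configurations of endpoints. With $p$ starting and $q$ ending positions the kernel is governed by a Riemann-Hilbert problem of size $p+q$ \cite{DK}, and there are many parameters to tune. In matrix models such tuning produces infinite hierarchies of critical kernels. This raises the question whether the list of critical processes for Brownian paths goes on after the tacnode.

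Some answers are known under additional hypotheses. When only one side of the boundary data is general there is a double contour integral for the kernel, and boundary points were classified under regularity conditions in \cite{CNV,NV}. For general data on both sides, Huang \cite{Hua} proved Airy universality at regular edges and Aggarwal and Huang \cite{AH2} treated the bulk. The latter authors also characterized the Airy line ensemble by its Gibbs property and parabolic shape \cite{AH1}.

In this paper we show that the list ends with the tacnode. We assume only that the rescaled paths are tight and that some cone with vertex at the origin is eventually free of paths. The endpoints are otherwise arbitrary and need not have a limiting distribution. Theorem~\ref{thm:main} then describes every subsequential limit, up to finitely many added paths.

The idea of the proof is as follows. By Galilean invariance, moving all starting positions has almost the same local effect as moving all ending positions. By total positivity, these two effects can agree only if both are concentrated at the top and at the bottom of the configuration. If both places contribute, we prove that a gap opens in the other time direction as well, and that the system falls into two groups. If only one contributes, the same positivity yields a first order differential equation for the Fourier transform of the density.

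\begin{remark}
Several ingredients are borrowed. The monotone coupling and resampling arguments follow Corwin and Hammond \cite{CH}. The sign rules are those for boundary measurements of planar networks \cite{Pos}, and \eqref{Kuo} is a continuous version of Kuo's condensation \cite{Kuo}. Wanderers were treated as Darboux transformations in \cite{BC}. Products like \eqref{typeA} occur in \cite{BP,Dim}, and the even functions of the form \eqref{typeP} occur in Newman's theorem on Fourier transforms with real zeros \cite{New}.
\end{remark}

\begin{remark}
We do not treat points where no gap opens; there one expects the sine process. We also do not decide exactly which parameters in \eqref{typeP}--\eqref{typeA} are realized.
\end{remark}

\section{Statement of results}

\subsection{The model}

Let $g(t,x)=(4\pi t)^{-1/2}e^{-x^2/4t}$ for $t>0$, and $g=0$ for $t\le0$. For each $n$ let $S=S_n$ be a finite system of Brownian bridges with transition density $g$, conditioned not to intersect. They run from the points $(-T,-2T\alpha_i)$ to the points $(T,2T\beta_j)$, where $T=T_n\to\infty$. We call these points the \emph{left} and \emph{right endpoints}, and $\alpha_i,\beta_j$ their \emph{slopes}. The paths $Y_i$ are labelled from bottom to top by consecutive integers.

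Any magnification of the model around an interior point can be put in this form, since a map $(t,x)\mapsto(t,x)/(1+\eps t)$ with $\eps\to0$ makes the time interval symmetric.

\begin{assumption}\label{ass:tight} (Tightness.)
For every $\tau>0$ and $i\in\mathbb Z$, the variable $\sup_{|t|\le\tau}|Y_i(t)|$ is tight as $n\to\infty$, and so is the number of paths that meet $[-\tau,\tau]^2$.
\end{assumption}

A slope $c$ is \emph{free in the future} if, for some $\delta>0$, the last time $t\ge0$ at which a path satisfies $|Y_i(t)-2ct|\le\delta t$ is tight. Free slopes in the past are defined by time reversal. Unless we say otherwise, free means free in the future.

\begin{assumption}\label{ass:gap} (A gap opens.)
There is an open interval $I$ of free slopes.
\end{assumption}

Write $p=(t,x)$ and $q=(s,y)$. Let $g_z(p)$ and $g^w(q)$ be the multiples of $g(T+t,x+2Tz)$ and $g(T-s,2Tw-y)$ that equal $1$ at the origin. The paths form a determinantal process with kernel $K(p;q)-g(p-q)$, where
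\begin{equation}\label{kernel}
K(p;q)=\sum_{i,j}g_{\alpha_i}(p)\,(G^{-1})_{ij}\,g^{\beta_j}(q),\qquad G_{ji}=\int g^{\beta_j}(t,x)g_{\alpha_i}(t,x)\ud x .
\end{equation}
We denote the density by $\rho(p)=K(p;p)$, and put $D=-(\pp_x+\pp_y)K$. The same letters are used for limits.

\subsection{Functions of Pearcey type and of Airy type}

Let $E_k(u)=(1-u)\exp(u+\dots+u^k/k)$, and let $\pi_k$ denote a real polynomial of degree at most $k$. Products below may be finite or empty. A function is of \emph{Pearcey type} if it has the form
\begin{equation}\label{typeP}
\Phi(z)=z^k\,e^{-\gamma z^4+\pi_3(z)}\prod_jE_3(z/b_j),\qquad \gamma\ge0,\quad k\in\mathbb Z_{\ge0},\quad \sum_j b_j^{-4}<\infty,
\end{equation}
with real $b_j\ne0$. It is of \emph{Airy type} if, after a substitution $z\mapsto\pm(z-c)$ with $c\in\er$, it has the form
\begin{equation}\label{typeA}
\Phi(z)=z^k\,e^{\gamma z^3+\pi_2(z)+\delta/z}\,\frac{\prod_jE(z;b_j)}{\prod_iE(z;a_i)},\qquad \gamma,\delta\ge0,\quad k\in\mathbb Z .
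\end{equation}
Here $E(z;a)=1-a/z$ if $|a|\le1$, and $E(z;a)=E_2(z/a)$ otherwise. The $a_i,b_j$ are real and nonzero, all but finitely many satisfy $b_j<0<a_i$, and the sum of $\min(|a|,|a|^{-3})$ over all of them is finite.

We parametrize the space-time Fourier transform by a point of the upper half plane:
\begin{equation}\label{Fourier}
\FF f(z)=\iint f(t,x)\,e^{(z-\bar z)x-(z^2-\bar z^2)t}\ud x\ud t,\qquad \operatorname{Im}z>0 .
\end{equation}
This is a well-defined distribution as soon as some $x$-derivative of $f$ is tempered.

\subsection{Classification of the limits}

Adding one path to a system changes $K$ by a kernel of rank $1$, and changes the expected number of paths above any point by at most $1$. We state the main theorem up to finitely many such steps.

\begin{theorem}\label{thm:main} (Classification.)
Under Assumptions \ref{ass:tight} and \ref{ass:gap}, one of the following holds along a subsequence.

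(a) After adding two paths with right slopes in $I$, the kernels converge locally uniformly. The limit satisfies $D(p;q)=\varphi(p)\psi(q)$, and its density is given by
\begin{equation}\label{main}
\FF\rho(z)=\frac{1}{2(z-\bar z)^2}\,\frac{\Phi(z)}{\Phi(\bar z)},
\end{equation}
where $\Phi$ is of Pearcey type or of Airy type.

(b) After adding a bounded number of paths, the endpoints fall into an upper group $U$ and a lower group $W$ with the following properties. Run as independent systems, $U$ and $W$ converge to line ensembles with a lowest and a highest path respectively. Each has a kernel with $D$ of rank $1$, and a density \eqref{main} with $\Phi$ of Airy type. These two ensembles avoid each other with positive probability, and the limit of the whole system is the pair conditioned on this event.
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. In both cases $D$ has rank at most $2$. The tacnode of \cite{Del} is the prototype of (b): two groups of paths, each with an Airy edge, conditioned not to meet.

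Formula \eqref{main} is what one obtains by formally transforming the diagonal of
\[
\frac1{(2\pi i)^2}\iint\frac{\Phi(z)}{\Phi(w)}\,\frac{e^{-zx+z^2t}}{e^{-wy+w^2s}}\,\frac{\ud z\ud w}{z-w}.
\]
The choices $\Phi=e^{z^3/3}$ and $\Phi=e^{-z^4/4}$ correspond to the Airy and Pearcey kernels, and zeros and poles correspond to wanderers. The next theorem shows that $\Phi$ also determines the higher correlations.

\begin{theorem}\label{thm:unique} (Uniqueness.)
Consider two limits as in Theorem~\ref{thm:main}(a), with the same interval $I$, the same added right slopes and the same $\Phi$. If both kernels are real analytic, then they are equal.
\end{theorem}

Theorem~\ref{thm:unique} is proved in Section~\ref{sec:unique}. Its proof applies also to the ensembles $U$ and $W$.

\subsection{Outline of the paper}

Section~\ref{sec:prep} collects the tools and shows that $D$ has rank at most $2$. In Section~\ref{sec:split} we prove that when both the top and the bottom contribute to $D$, some slope is free in both time directions. In Section~\ref{sec:one} we treat the remaining case and prove \eqref{main} and Theorem~\ref{thm:unique}. In Section~\ref{sec:main} we separate the two groups and complete the proof of Theorem~\ref{thm:main}.

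Throughout we pass to subsequences without comment, and constants $c,C$ do not depend on $n$.

\section{Preparations}\label{sec:prep}

\subsection{Monotonicity and log-concavity}

We use two standard facts.

\emph{Monotonicity} \cite[Lemmas 2.6, 2.7]{CH}: non-intersecting bridges between a floor and a ceiling increase stochastically when their endpoints, floor or ceiling are raised.

\emph{Log-concavity}: non-intersection is a convex condition, jointly in the paths and the endpoints. So marginals and partition functions are log-concave \cite{Pre}, and tight positions have bounded moments. By Harg\'e's theorem \cite{Har}, conditioning a Gaussian vector on a convex set and recentering decreases the expectation of every convex function. Hence, if $Y$ is a path or a difference of two paths and $\tilde Y=Y-\EE Y$, then
\begin{equation}\label{conc}
\EE\sup_t\big(|\tilde Y(t)-\tilde Y(t_0)|-\eps|t-t_0|\big)\le C_\eps .
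\end{equation}

A \emph{move} adds or deletes one left and one right endpoint, or relocates one endpoint. Coinciding endpoints are understood as limits. By monotonicity, the new paths interlace stochastically with the old ones. Thus the expected number of paths above $p$ changes by an amount $H(p)\in[-1,1]$, and $-\pp_xH$ is the change in $\rho$.

A \emph{modification} is a bounded number of moves. Modifications preserve Assumption~\ref{ass:tight}. Everything below applies also to systems with a highest path, provided that they and the modifications we use are tight at all existing labels. Such systems appear only in Section~\ref{sec:main}.

\begin{lemma}\label{lem:push}
Let $f$ be continuous on $[-\tau,\tau]$. Let $\mathcal E$ be an event of probability at least $c$ that does not depend on the paths $Y_k$, $k\ge i$, inside $(-\tau,\tau)$, and on which $Y_i(\pm\tau)\ge f(\pm\tau)+1$. Then $\PP(\mathcal E,\ Y_i>f\text{ on }[-\tau,\tau])\ge c'$. The same holds with up and down exchanged.
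\end{lemma}

\begin{proof}
Choose $k$ such that $Y_k>\max f+1$ on $[-\tau,\tau]$ with probability at least $1-c/2$. Resample $Y_i,\dots,Y_{k-1}$. By monotonicity we may remove the floor, lower the ceiling to $\max f+1$, and lower the endpoints to fixed distinct values just above $f(\pm\tau)$. This fixed system stays above $f$ with positive probability.
\end{proof}

\begin{proposition}\label{prop:compact}
Under Assumption~\ref{ass:tight}, the kernels $K$ and all their derivatives are locally bounded, uniformly in $n$.
\end{proposition}

\begin{proof}
Let $N$ be the number of paths in an interval at a fixed time. Then $\operatorname{Var}N\le\EE N$. To see this, approximate the paths by random walks, that is, by a lozenge tiling, and superpose two independent samples. The difference $N-N'$ is a sum of independent signs, one for each loop separating the ends of the interval. There are at most $N+N'$ such loops. Since $N$ is tight, its first two moments are bounded. So $\rho$ and the two-point function $\rho_2$ are bounded in $L^1_{\rm loc}$.

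Put $\GG=g-K$. By the Karlin-McGregor formula, $\GG(p;q)$ is a signed sum of partition functions, divided by that of $S$, in which one more path starts at $q$ and one more ends at $p$. The sign depends on the numbers of paths above $p$ and above $q$. Let $\GG^+\ge|\GG|$ be the same sum without signs. We claim that
\begin{equation}\label{Kuo}
\GG^+(p;q)\,\GG^+(q;p)\le\rho(p)\rho(q)+\rho_2(p,q).
\end{equation}
Insert the factors $\operatorname{sgn}(\cdot-x)$ at time $t$ and $\operatorname{sgn}(\cdot-y)$ at time $s$ in all transition kernels, and border the resulting matrix $G$ by rows and columns for $p$ and $q$. The two off-diagonal bordered minors, divided by the original $\det G$, are $\pm\GG^+$. The four principal ones are bounded in the same way by $1$, $\rho(p)$, $\rho(q)$ and $\rho_2(p,q)$. So \eqref{Kuo} follows from the Desnanot-Jacobi identity.

Let $p,q\in[-\tau,\tau]^2$. By Lemma~\ref{lem:push}, used twice, there is $A>\tau$ such that with probability at least $c$ we have $|Y_0|\le A$, $Y_1>A+1$ and $Y_{-1}<-A-1$ on $[-\tau-1,\tau+1]$. On this event we bound $\GG^+(p;q)$ from below by changing only $Y_0$, inside the strip $|x|\le A+1$. If $t\le s$ or $|x-y|\ge\sqrt{t-s}$, let $Y_0$ end at $p$ and let a path from $q$ take over its endpoint. Otherwise add a short path from $q$ to $p$ and keep $Y_0$ away from it. In both cases the weight is at least $c$.

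Thus $\GG^+\ge c$, and \eqref{Kuo} bounds $K$ in $L^1_{\rm loc}$. Since $K$ solves the heat equation in $p$ and its adjoint in $q$, interior estimates finish the proof.
\end{proof}

\subsection{Free slopes and the partition function}

\begin{lemma}\label{lem:free}
Let $I$ be free for $S$ and let $S'$ be a modification. Every $c\in I$ that is not a limit of right slopes of $S'$ is free for $S'$. For a single move, the limiting function $H(t,2ct)$ tends, as $t\to\infty$, to the change in the number of right endpoints above the slope $c$.
\end{lemma}

\begin{proof}
Choose $c_0<c$ in $I$ with no limit of slopes in $[c_0,c]$. Consider the highest path of $S'$ that ends below the slope $c$. By interlacing, the path a bounded number $k$ of places below it stays under $2c_0t$ after a time $t_0$, with probability close to $1$. Condition on that path and on time $t_0$.

By monotonicity we may raise the floor to $2c_0t$, remove the ceiling, and raise the $k$ paths so that they start far apart and end at distinct slopes in $(c_0,c)$. Independent bridges with these data avoid each other and the floor with probability at least $1/2$. Each stays within $\eps t+O(1)$ of its line. The paths above $c$ are treated in the same way.

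For the last claim let $Y_i\le Y_i'\le Y_{i+1}$ stochastically. Then $H=\sum_i[\PP(Y_i'>x)-\PP(Y_i>x)]$. By telescoping, the terms with $i\le k$ sum to at most $\PP(Y_k'>x)$, and those with $i\ge k$ to at most $\PP(Y_k\le x)$.
\end{proof}

Let $\ZZ=|\det G|$. We call a right endpoint \emph{marked} if it is the only one whose slope tends to a given $w$, and all other slopes near $w$ are free. Endpoints added at distinct points of a free interval are marked, by Lemma~\ref{lem:free}.

The next two lemmas say that being marked is equivalent to regularity of $\ZZ$ as a function of $w$. Let $Y$ be the path that ends at slope $w$. Let $A_\eta$ be the set of configurations that are non-intersecting after $2\eta(t-t_0)_+$ is added to $Y$. Let $\mathbf W$ be the law of independent bridges, scaled so that $\mathbf W(A_0)=\ZZ(w)$. The Cameron-Martin formula gives
\begin{equation}\label{CM}
\ZZ\big(w+\eta(1-t_0/T)\big)=e^{-\eta^2t_0(1-t_0/T)}\int_{A_\eta}e^{\eta(Y(t_0)-2wt_0)}\ud\mathbf W .
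\end{equation}

\begin{lemma}\label{lem:reg}
If the endpoint with slope $w$ is marked, then $\pp_w\log\ZZ$ is bounded.
\end{lemma}

\begin{proof}
For large $t_0$ and small $\eta_0$ we have $\mathbf W(A_{\pm\eta_0})\ge\mathbf W(A_0)/2$. Since $\mathbf W(A_\eta)$ is log-concave in $\eta$, its logarithmic derivative at $0$ is bounded. Also $\EE Y(t_0)$ is bounded. Now differentiate \eqref{CM}.
\end{proof}

The bound is uniform over modifications with a given number of moves, since the lemma applies to every sequence of them.

\begin{lemma}\label{lem:converse}
Suppose that $w$ can vary in a fixed open interval $J$ without meeting another slope, and that $\log\ZZ(w)$ has bounded oscillation on $J$. Then $\sup_{t\ge0}(|Y(t)-2wt|-\eps t)$ is tight for all $w\in J$ and $\eps>0$.
\end{lemma}

\begin{proof}
Let $b=2Tw$. The unnormalized density of $Y(t)$ at $y$ is $e^{-(b-y)^2/4(T-t)}$ times a log-concave function of $(y,b)$. Take $w<w'$, and let $\Delta$ denote differences between these two systems. Bound $(\Delta b-\Delta y)^2$ from below by its tangent at $\Delta y=\Delta\EE Y(t)$, and apply the Pr\'ekopa-Leindler and Jensen inequalities. This shows that the logarithm of the Karlin-McGregor determinant at the midpoint exceeds the average of its two values by at least
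\[
(\Delta b-\Delta\EE Y(t))^2/16(T-t).
\]
By hypothesis this excess is $(\Delta b)^2/16T+O(1)$. Hence $\Delta\EE Y(t)\ge(w'-w)t-C$ for $0\le t\le T$.

By interlacing, the gap $\Gamma(t)$ between $Y$ and its upper neighbor therefore satisfies $\EE\Gamma(t)\ge(w'-w)t-C$. A log-concave variable exceeds its mean with probability at least $1/e$. Together with \eqref{conc}, this gives $t_0,\eta_0$ such that $\Gamma(t)>2\eta_0(t-t_0)$ for all $t\ge t_0$, with probability at least $1/4$. By log-concavity, $\PP(A_\eta)\ge4^{-\eta/\eta_0}$ for $0<\eta<\eta_0$, and this remains true if $t_0$ is increased. Now \eqref{CM} and Markov's inequality give
\[
\PP\big(Y(t)-2wt>A+\eta t\big)\le C\eta+Ce^{-\eta A},\qquad t_0\le t\le T .
\]
The lower tail is bounded in the same way. So $Y(t_0)$ is tight, and \eqref{conc} gives the claim.
\end{proof}

\subsection{Sources and sinks}

Let $Z=-\pp_x$, $X=x-2tZ$ and $Z_\pm=Z\pm X/2T$. These operators preserve solutions of the heat equation, and they act from the right on solutions of the adjoint equation. We have
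\[
Z_-g_z=zg_z,\qquad Xg_z=-\pp_zg_z,\qquad g^wZ_+=wg^w,\qquad g^wX=\pp_wg^w .
\]
We regard $K$ as a projection for the pairing $\langle v,u\rangle=\int vu\ud x$, so that $D=[Z,K]$.

A \emph{source} $\xi$ is the addition of a left endpoint or the deletion of a right one. A \emph{sink} $\eta$ is the addition of a right endpoint or the deletion of a left one. A source and a sink together form a move $S+\xi+\eta$. We attach functions to them as follows:
\[
\begin{array}{lll}
\text{new slopes }z\text{ (left), }w\text{ (right):}& u_z=(1-K)g_z,& v_w=g^w(1-K),\\[2pt]
\zeta\text{ the $i$th left endpoint:}& u_\zeta=(1-K)Xg_{\alpha_i},& v_\zeta=\sum_j(G^{-1})_{ij}g^{\beta_j},\\[2pt]
\zeta\text{ the $j$th right endpoint:}& u_\zeta=\sum_ig_{\alpha_i}(G^{-1})_{ij},& v_\zeta=g^{\beta_j}X(1-K).
\end{array}
\]
So each existing endpoint serves both as a source and as a sink, in one case by doubling it. Put $F(\eta,\xi)=\ZZ(S+\xi+\eta)/\ZZ(S)$. A doubled endpoint contributes the extra column $Xg_{\alpha_i}$ or row $g^{\beta_j}X$ to $G$. Taking Schur complements, we find that
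\begin{equation}\label{Darboux}
K(S+\xi+\eta)=K\pm u_\xi\otimes v_\eta/F(\eta,\xi).
\end{equation}
The other sources and sinks of the new system are the old ones minus multiples of $u_\xi$ and $v_\eta$.

We call $\langle g^w,u\rangle$ the \emph{amplitude} of $u$ at $w$. For $u=u_\xi$ it is $\pm F(w,\xi)$, and with this signed denominator the sign in \eqref{Darboux} is $+$. On amplitudes, $Z_+$ acts as multiplication by $w$ and $X$ acts as $\pp_w$.

Order the boundary cyclically, going up the right side and down the left side. All Karlin-McGregor determinants are positive. By Jacobi's identity this gives the sign rule \cite{Pos}
\begin{equation}\label{TP}
\det\big[F(\eta_a,\xi_b)\big]_{a,b=1}^k>0\qquad\text{if }\xi_1,\dots,\xi_k,\eta_k,\dots,\eta_1\text{ are in cyclic order},
\end{equation}
and the determinant is the ratio of partition functions for the $k$ moves together.

The derivative of $K$ when the slope of $\zeta$ is changed so as to raise $\zeta$ is $u_\zeta\otimes v_\zeta$. Put
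\[
L=\suml u_\zeta\otimes v_\zeta=(1-K)XK,\qquad R=\sumr u_\zeta\otimes v_\zeta=KX(1-K).
\]
Since $(1-K)Z_-K=0$ and $KZ_+(1-K)=0$, we obtain
\begin{equation}\label{LR}
L+R=2TD,\qquad L-R=[X,K].
\end{equation}
So $L/T$ and $R/T$ both tend to $D$. The same two relations give
\begin{equation}\label{BA}
T(Z_+-\beta)u_\zeta=Lu_\zeta,\qquad Tv_w(Z_+-w)=v_wL,\qquad T(Z_--z)u_z=-Ru_z ,
\end{equation}
for a right endpoint $\zeta$ with slope $\beta$. Moreover $Xu_z=-\pp_zu_z+(R-L)g_z$.

We will need four scalar consequences, in which the signs follow from Cramer's rule. Taking amplitudes of the two formulas for $u_z$ gives
\begin{align}
\sumr\eps_\zeta F(w,\zeta)F(\zeta,z)&=T(w-z)F(w,z)-\pp_wF(w,z),\label{id1}\\
\suml\eps_\zeta F(w,\zeta)F(\zeta,z)&=T(w-z)F(w,z)+\pp_zF(w,z).\label{id2}
\end{align}
Here $\eps_\zeta=1$ if $\zeta$ lies above the new endpoint on its side, and $\eps_\zeta=-1$ otherwise. Next let $\lambda$ be a left endpoint with slope $\alpha$, and $\xi$ a right endpoint with slope $\beta$. Pairing $v_\lambda$ with the last formula in \eqref{BA}, and with $Xu_\xi=T(Z_+-Z_-)u_\xi$, gives
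\begin{align}
\sumr F(\lambda,\zeta)F(\zeta,z)&=T|\alpha-z|\,F(\lambda,z),\label{id3}\\
\sum_{\mathrm{right},\,\zeta\ne\xi}\eps_\zeta F(\lambda,\zeta)F(\zeta,\xi)&=\big(T(\beta-\alpha)-\pp_\beta\log\ZZ\big)F(\lambda,\xi),\label{id4}
\end{align}
where now $\eps_\zeta=1$ above $\xi$ and $\eps_\zeta=-1$ below.

Finally, $F(\eta,\zeta)F(\zeta,\xi)/F(\eta,\xi)$ is the absolute value of the derivative of $\log F(\eta,\xi)$ in the slope of $\zeta$. By Lemma~\ref{lem:reg}, a marked endpoint thus contributes only $O(F)$ to these sums. We absorb such terms in error terms when convenient.

\subsection{The limiting sources and sinks}\label{sec:marked}

From now on $I$ contains exactly two marked endpoints, called $1$ and $2$, with slopes $\beta_1<\beta_2$, and all its other points are free. Fix $w_0<w_1<w_2$ in $I_0=I\cap(\beta_2,\infty)$. Define
\[
f_\xi(w)=\frac{F(w,\xi)}{F(w_0,\xi)},\qquad m_\xi=f_\xi(w_1),\qquad
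\omega_\zeta=\frac{F(w_0,\zeta)F(\zeta,2)}{F(w_0,2)},\qquad m'_\zeta=\frac{F(\zeta,1)F(w_0,2)}{F(\zeta,2)F(w_0,1)} .
\]
By Lemma~\ref{lem:reg}, $\log f_\xi$ is uniformly Lipschitz on compact subsets of $I_0$, and $\log m'_\zeta$ is bounded.

Go around the boundary once, starting from $I_0$. By \eqref{TP}, $m$ decreases and $m'$ increases. We pass the right endpoints above $I_0$, ending with the highest one $\tp$; then the left side; then the right endpoints below $I_0$, beginning with the lowest one $\bt$.

Let $\hu_\xi$ be the multiple of $u_\xi$ with amplitude $f_\xi$ on $I_0$. Define $\hv_\zeta$ by $u_\zeta\otimes v_\zeta=\omega_\zeta\hu_\zeta\otimes\hv_\zeta$. We are free to multiply all source functions by a common constant depending on $n$, and to divide all sink functions by it. Amplitudes are always taken before this rescaling.

\begin{lemma}\label{lem:dict}
With a suitable choice of this constant, the following hold in the topology of locally uniform convergence.

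(a) The $\hu_\xi$, the $\hv_\zeta$ and the $v_w$ with free $w$ are precompact, and their limits are nonzero. Limits of $v_w$ for distinct $w$ are linearly independent, and so are the sources of distinct marked endpoints.

(b) We have $\hu_\xi-\hu_{\xi'}=O(m_\xi-m_{\xi'})$, and the same for $f_\xi-f_{\xi'}$. For left endpoints, $\hv_\zeta-\hv_{\zeta'}=O(m'_\zeta-m'_{\zeta'})$.

Part (a) also holds, with the same constant, in systems obtained by adding endpoints in $I_0$.
\end{lemma}

\begin{proof}
By \eqref{Darboux}, the kernels $\hu_\xi\otimes v_w/f_\xi(w)$ and $\pm\hu_2\otimes\hv_\zeta$ are the changes in $K$ under a move. They are precompact by Proposition~\ref{prop:compact}. By Lemma~\ref{lem:free}, the corresponding $H$ jumps by $1$ across the ray of each marked endpoint that is added or deleted, and across no other ray in $I$. This gives (a).

In $S+\xi'+w_0$ the sink at $w_1$ is $v_{w_1}-m_{\xi'}v_{w_0}$, whose limit is nonzero. So (a) holds there with the same constant, and the argument can be repeated. The source $\xi$ of this system is $\hu_\xi-\hu_{\xi'}$, with amplitude $m_\xi-m_{\xi'}$ at $w_1$. This gives (b) for sources. For sinks, use the system $S+2+\zeta'$ and its source $1$.
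\end{proof}

From \eqref{BA} and $Xu_2=Lu_2+KXu_2$ we get
\begin{equation}\label{X2}
T(Z_+-\beta_2)\hu_2=\suml\omega_\zeta\hu_\zeta,\qquad
X\hu_2=\suml\omega_\zeta\hu_\zeta-\sumr\omega_\zeta\hu_\zeta+O(1)\hu_2 .
\end{equation}
The same formulas hold for the source $1$, with weights $\omega_\zeta m'_\zeta$. Taking amplitudes, we see that both sums of the $\omega_\zeta$ are of order $T$, and that
\begin{equation}\label{balance}
\suml\omega_\zeta f_\zeta-\sumr\omega_\zeta f_\zeta=O(1),\qquad
\suml\omega_\zeta m'_\zeta f_\zeta-\sumr\omega_\zeta m'_\zeta f_\zeta=O(1).
\end{equation}
The products $(m_\zeta-m_\tp)(m'_\zeta-m'_\bt)$ and $(m_\zeta-m_\bt)(m'_\zeta-m'_\tp)$ have one sign on the left side and the opposite sign on the right. Hence
\begin{equation}\label{twotest}
\sum_\zeta\omega_\zeta\Big(|m_\zeta-m_\tp||m'_\zeta-m'_\bt|+|m_\zeta-m_\bt||m'_\zeta-m'_\tp|\Big)\le C .
\end{equation}

Let $r$ be the weak limit of the weights $\omega_\zeta/T$ on the left side, viewed as a measure on the values of $(\hu_\zeta,\hv_\zeta,m_\zeta,m'_\zeta)$. By \eqref{LR},
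\[
D=\int\hu\otimes\hv\ud r .
\]
Suppose that $m_\tp\neq m_\bt$ and $m'_\tp\ne m'_\bt$ in the limit. By \eqref{twotest}, $r$ is then carried by the two points $(m_\tp,m'_\tp)$ and $(m_\bt,m'_\bt)$. By \eqref{twotest} and \eqref{balance}, the weights on the right side concentrate at $m_\tp$ and $m_\bt$ with the same two masses. If both masses are positive, we say that $S$ is \emph{split}.

If $S$ is not split, then by Lemma~\ref{lem:dict}(b) either $(\hu,m)$ or $(\hv,m')$ is constant $r$-almost everywhere. So $D$ has rank at most $1$ in that case, and rank at most $2$ in general.

We need one more bound. Let $\Lambda(f)$ be the value at $w_2$ of $f$ minus the combination of $f_\tp,f_\bt$ that agrees with $f$ at $w_0$ and $w_1$. Its coefficients are ratios of partition functions that differ by moving marked endpoints, so they are bounded. By \eqref{TP} with $k=3$, $\Lambda(f_\zeta)$ is negative on the left side and nonnegative on the right. So \eqref{balance} gives
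\begin{equation}\label{threetest}
\sum_\zeta\omega_\zeta|\Lambda(f_\zeta)|\le C .
\end{equation}

\section{Split systems}\label{sec:split}

\subsection{A gap opens in the past}

\begin{proposition}\label{prop:past}
If $S$ is split, then some interval is free in the past. If moreover the limit of $f_\tp/f_\bt$ is not a M\"obius function, then such an interval can be found inside any given interval.
\end{proposition}

\begin{proof}
Let $E$ be the span of the limits of $f_\tp$ and $f_\bt$. For a sink $\zeta$ and a source $\xi$ put
\[
\Gamma(\zeta,\xi)=\frac{F(\zeta,\xi)F(w_0,2)}{F(\zeta,2)F(w_0,\xi)} .
\]
After division by $F(w_0,z)$, the terms in \eqref{id1}--\eqref{id2} become $\eps_\zeta\omega_\zeta\Gamma(\zeta,z)f_\zeta(w)$. By \eqref{TP}, $\Gamma(\zeta,z)$ increases as $\zeta$ moves from $I_0$ towards $z$, in either direction.

\emph{Step 1: an interval on which $f_z\notin E$.}
Apply the functional $f\mapsto f(w_1)-m_*f(w_0)$ to \eqref{id1}, where $m_\bt<m_*<m_\tp$. All terms become positive, so $\sumr\omega_\zeta\Gamma(\zeta,z)\le CT(1+|z|)$.

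The right endpoints with $m_\zeta$ away from $m_\tp,m_\bt$ have total weight $o(T)$. They lie closer to $I_0$ than a set of weight at least $cT$, so $\Gamma\le C(1+|z|)$ on them. Therefore, in the limit,
\begin{equation}\label{cone}
(w-z)f_z(w)=s_\tp f_\tp(w)-s_\bt f_\bt(w),\qquad s_\tp,s_\bt\ge0 .
\end{equation}
Evaluating at $w_0$ and $w_1$ shows that $m_z\to m_\tp$ as $z\to-\infty$, and $m_z\to m_\bt$ as $z\to+\infty$.

If $f_z\in E$, then \eqref{cone} gives $E=\operatorname{span}(f_z,wf_z)$. So $f_\tp/f_\bt$ is M\"obius, and $f_z$ is determined by $E$. Hence $f_z\notin E$ for all $z$ if $f_\tp/f_\bt$ is not M\"obius, and for all $z$ in a half-line otherwise. Let $J$ be a compact interval of such $z$. On $J$ we have $|\Lambda(f_z)|\ge c$, and $m_z$ stays away from $m_\tp$ and $m_\bt$.

\emph{Step 2: bounds on $\Gamma$.}
Let $z\in J$, and apply $f\mapsto f(w_1)-m_zf(w_0)$ to \eqref{id2}. This gives
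\[
\suml\omega_\zeta\Gamma(\zeta,z)|m_\zeta-m_z|=T(w_1-w_0)m_z+\pp_zm_z\le CT .
\]
Since $S$ is split, there are left endpoints on both sides of $z$ with $\Gamma\le C$. By monotonicity, $\Gamma(\zeta,z)\le C$ for all right endpoints $\zeta$.

Let $\lambda$ be a left endpoint with slope $\alpha$. Combine \eqref{id4} for $\xi=1$ and $\xi=2$ so that the terms acquire a factor $m'_\zeta-m'_*$, where $m'_\tp<m'_*<m'_\bt$. They then have one sign, so $\sumr\omega_\zeta\Gamma(\lambda,\zeta)\le CT(1+|\alpha|)$. Now \eqref{id3} gives
\begin{equation}\label{Gbound}
|\alpha-z|\,\Gamma(\lambda,z)=\frac1T\sumr\Gamma(\lambda,\zeta)\,\omega_\zeta\,\Gamma(\zeta,z)\le C(1+|\alpha|).
\end{equation}

\emph{Step 3: conclusion.}
If $\alpha\in J$ and $z\to\alpha$, the left hand side of \eqref{Gbound} tends to $1/\omega_\lambda$. So $\omega_\lambda\ge c$, and by \eqref{threetest} only boundedly many left slopes lie in $J$.

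Choose a subinterval $J'$ at positive distance from all of them. For $z\in J'$ we now have $\Gamma(\zeta,z)\le C$ for all $\zeta$. Subtract \eqref{id1} from \eqref{id2}, apply $\Lambda$, and use \eqref{threetest}:
\[
|\pp_z\Lambda(F(\cdot,z))|\le CF(w_0,z)\le C'|\Lambda(F(\cdot,z))| .
\]
Thus $\log F(w_0,z)$ has bounded oscillation on $J'$. By Lemma~\ref{lem:converse} with time reversed, the added path that starts at slope $z$ follows its ray, for every $z\in J'$. By interlacing, the paths of $S$ avoid the sector between any two such rays.
\end{proof}

\subsection{The two gaps can be aligned}

\begin{proposition}\label{prop:align}
If $S$ is split, then some interval is free both in the future and in the past.
\end{proposition}

\begin{proof}
Let $J$ be free in the past. We first make the situation symmetric in time, by adding two paths with left slopes in $J$ and right slopes in $I$.

By Lemma~\ref{lem:dict}(a) and its time reverse, each such move can be chosen with its source not proportional to $\hu_\tp,\hu_\bt$, and its sink not proportional to the two sinks that carry $r$. The move subtracts multiples of these from $\hu_\zeta$ and $\hv_\zeta$. So the weights near the top and near the bottom remain of order $T$.

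In a system with marked endpoints on both sides, the independence in Lemma~\ref{lem:dict}(a) forces $m_\tp\ne m_\bt$ and $m'_\tp\ne m'_\bt$. Also $\Gamma(\zeta,z)$ is bounded above and below for free $z$, since $\hu_z\otimes\hv_\zeta/\Gamma(\zeta,z)$ is, up to sign, the change in $K$ under a move that adds a marked endpoint. Being split therefore means that the terms with $\eps_\zeta=1$, and those with $\eps_\zeta=-1$, in \eqref{id1}--\eqref{id2} each sum to order $TF$. This condition is symmetric in time, and our system satisfies it.

Let $z$ and $w$ range over free intervals above the marked endpoints. Let $S^\sigma$ be obtained by raising all endpoints above these intervals by the distance $\sigma$. The paths move by at most $|\sigma|$, so tightness and free slopes are unchanged. Normalize $F=F^\sigma(w,z)$ by a constant independent of $\sigma$, and let $n\to\infty$. We obtain
\begin{equation}\label{flow}
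(w-z)F=a(z)f_\tp(w)-b(z)f_\bt(w),\qquad \pp_\sigma F=a(z)f_\tp(w),
\end{equation}
where $a,b\ge0$ depend on $\sigma$.

For bounded $\sigma$, both $\log F$ and $a$ are bounded. The functions $\log f_\tp$ and $\log f_\bt$ are Lipschitz in $\sigma$. Indeed, $\pp_w\log\ZZ$ increases when other endpoints are raised, by \eqref{TP}, and raising all of them is a translation.

Let $\mathcal I\ni0$ be the maximal interval on which $S^\sigma$ is split, that is, $a,b\ne0$. The time reverse of $f_\tp/f_\bt$ is $a/b$, up to a constant. Suppose that one of these ratios is not M\"obius for some $\sigma\in\mathcal I$. Then Proposition~\ref{prop:past} or its time reverse gives a common free interval, and Lemma~\ref{lem:free} transfers it to $S$. We assume that both are M\"obius on all of $\mathcal I$ and derive a contradiction.

Write a dot for $\pp_\sigma$. Differentiating the first formula in \eqref{flow} shows that $\dot f_\tp\equiv wf_\tp$ and $\dot f_\bt\equiv0$ modulo $E$. So $\mu=f_\tp/f_\bt$ satisfies
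\[
\dot\mu=w\mu+(\text{a quadratic polynomial in }\mu),
\]
with coefficients depending only on $\sigma$. Letting $w\to\infty$, we see that $\mu(\infty)\in\{0,\infty\}$. After exchanging top and bottom if necessary, $\mu(\infty)=0$ on $\mathcal I$.

Then $wf_\tp\in E$, so $E$ and $f_\tp$ do not depend on $\sigma$. Absorbing a positive factor in $b$, we may write $f_\bt=(\gamma-w)f_\tp$ with $\gamma=\gamma(\sigma)$. Now \eqref{flow} says that $\dot b=a$ and $\dot a=-za+(b\gamma)^{\textstyle\cdot}$. So $\theta=b/a$ satisfies
\[
\dot\theta=1+(z-\gamma)\theta-\dot\gamma\theta^2 ,
\]
and $\theta(\infty)\in\{0,\infty\}$.

If $\theta(\infty)=0$, comparing terms gives $\theta=1/(\gamma-z)$, and then $F=b(z)f_\tp(w)$. So $f_z$ does not depend on $z$, contrary to the independence of the sources $u_z$.

Hence $\theta=\kappa(z-\gamma')$, with $\kappa>0$ by \eqref{TP}. Comparing coefficients gives
\[
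\dot\gamma=1/\kappa,\qquad\dot\gamma'=-1/\kappa,\qquad \dot a/a=-\dot\kappa/\kappa=\gamma-\gamma' .
\]
Thus $y=-\log\kappa$ solves $\ddot y=2e^y$, the function $a$ is proportional to $e^y$, and $b$ is proportional to $z-\gamma'$. In one direction of $\sigma$, $y$ increases and blows up after a finite time. In that direction neither $a$ nor $b$ tends to zero, so $\mathcal I$ extends to the time of blow-up. This contradicts the boundedness of $a$.
\end{proof}

\section{Systems of rank one}\label{sec:one}

\begin{proposition}\label{prop:one}
Let $S$ be as in Section~\ref{sec:marked}. Suppose that neither $S$, nor any system obtained from it by at most three moves that add an endpoint in $I$, is split. Then $D=\varphi\otimes\psi\ne0$, and \eqref{main} holds with $\Phi$ of Pearcey or Airy type.
\end{proposition}

The proof takes up the next three subsections. All functions in them are limits as $n\to\infty$.

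\subsection{Darboux transformations and the Fourier transform}

No $\hu_\xi$ and no $v_w$ is an eigenfunction of $Z$. Suppose for instance that $\hu_\xi=e^{-cx+c^2t}$. The product $\hu_\xi v_w$, taken on the diagonal $p=q$, is the $x$-derivative of a bounded function. It also solves a parabolic equation with constant coefficients on $\er^2$. Being tempered, it is a polynomial, and so it is zero. This is impossible.

Since one factor in $D=\int\hu\otimes\hv\ud r$ is constant, \eqref{BA} gives $D=\varphi\otimes\psi\neq0$ and
\begin{equation}\label{eig}
(Z-\beta_j)\hu_j\in\er\varphi\quad(j=1,2),\qquad v_w(Z-w)=c(w)\psi,\quad c(w)\ne0,
\end{equation}
for free $w\in I$.

Let $u=\hu_\xi/f_\xi(w)$, with $f_\xi(w)$ the signed amplitude. By \eqref{Darboux}, the kernel $D$ of $S+\xi+w$ is
\[
\big(\varphi/c(w)-u\big)\otimes v_w(Z-w)+(Z-w)u\otimes v_w .
\]
It has rank $1$, so $\varphi/c(w)-u$ is a multiple of $(Z-w)u$. Hence there is a real polynomial $\ell_\xi$ of degree at most $1$ with
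\begin{equation}\label{ell}
\ell_\xi(Z)\hu_\xi=\varphi,\qquad \ell_\xi(w)f_\xi(w)=c(w).
\end{equation}
In particular $\ell_\xi$ has no zero at a free slope of $I$. The function $\psi$ of the new system is proportional to $v_w\ell_\xi(Z)$.

For a solution $u$ of the heat equation and a solution $v$ of its adjoint, put $(uv)^\sharp=(z-\bar z)\FF(uv)$, with the product taken on the diagonal. The two equations imply $2\pp_x\big((Zu)v\big)=-(\pp_t+\pp_x^2)(uv)$, and a similar formula for $u(vZ)$. So $Z$ and $X$ preserve the property that some $x$-derivative of $uv$ is tempered. A short computation from \eqref{Fourier} shows how they act on $(uv)^\sharp$:
\begin{equation}\label{rules}
Zu\leftrightarrow z,\qquad Xu\leftrightarrow\pp_z,\qquad vZ\leftrightarrow\bar z,\qquad vX\leftrightarrow-\pp_{\bar z}.
\end{equation}
Since $\hu_2v_w$ is the derivative of a bounded function, $D^\sharp=(\varphi\psi)^\sharp$ is defined and nonzero.

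\subsection{Differential equations}

Let $S^*$ be the system with the endpoints $\tp,\bt$ moved to $w_0,w_1$. We apply \eqref{eig}--\eqref{ell} to it, with $w_0,w_1$ as the marked pair and $w_2$ as base point, and use stars for its objects. The sources $e_0,e_1$ of its two new endpoints form a basis of $\operatorname{span}(\hu_\tp,\hu_\bt)$ for finite $n$, and
\begin{equation}\label{chord}
\hu_\zeta=\Lambda(f_\zeta)\,\hu^*_\zeta+f_\zeta(w_0)e_0+f_\zeta(w_1)e_1 .
\end{equation}
The number $\Lambda(f_2)$ is a ratio of partition functions that differ by moving marked endpoints, so its limit is not zero. Hence $e_0,e_1,\hu_2$ are independent, by Lemma~\ref{lem:dict}(a).

Normalize $\varphi^*$ so that $\ell^*(Z)\hu^*=\varphi^*$ with $\ell^*(w_2)=1$. Thus $\ell^*(z)=(a-z)/(a-w_2)$, where $a\in\er\cup\{\infty\}$ is not a free slope of $S^*$ in $I$.

Let $\psi_*=\psi^*(Z-w_0)(Z-w_1)$. This is $\psi$ times real linear factors in $Z$. The products $\hu^*\psi_*$ have uniformly tempered $x$-derivatives. We say that $u$ has \emph{symbol} $s(z)$ if $(u\psi_*)^\sharp=s(z)(\varphi^*\psi_*)^\sharp$. Then $\hu^*$ has symbol $1/\ell^*(z)$, and $e_k$ has symbol $\mathrm{const}/(z-w_k)$. For these functions the symbol at $w_2$ equals the amplitude at $w_2$.

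By \eqref{X2}, \eqref{threetest} and \eqref{chord}, the function $(Z-\beta_2)\hu_2$ lies in $\operatorname{span}(e_0,e_1)$, and its amplitude at $w_2$ is positive. So $\hu_2$ has symbol $P/\Delta$, where
\[
\Delta(z)=(z-\beta_2)(z-w_0)(z-w_1),\qquad \deg P\le1,\qquad P(w_2)>0 .
\]
The second formula in \eqref{X2} gives in the same way
\begin{equation}\label{Xmix}
X\hu_2\in\int\hu^*\ud\nu+\operatorname{span}(e_0,e_1,\hu_2).
\end{equation}
Here $\nu$ is the limit of the weights $\pm\omega_\zeta\Lambda(f_\zeta)$, with the sign $+$ on the left side. It is a finite measure by \eqref{threetest}, and it is nonpositive.

Taking symbols and using \eqref{rules}, we obtain
\begin{equation}\label{dz}
\pp_zD^\sharp=Q(z)D^\sharp,\qquad Q(z)=\frac1{z-\beta_2}+\frac1{P(z)}\Big(\Delta(z)\int\frac{a-w_2}{a-z}\ud\nu+\pi_2(z)\Big).
\end{equation}
In particular $D^\sharp$ is smooth and nonzero almost everywhere, so symbols are unique. The function $Q$ is analytic off the real axis, and it is real and analytic on a subinterval $I_1$ of $I_0$.

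We now derive the equation in $\bar z$. By \eqref{LR} and \eqref{chord},
\[
[X,K]=\int\hu^*\otimes\hv\ud\nu+e_0\otimes B_0+e_1\otimes B_1+\hu_2\otimes B_2
\]
for some adjoint solutions $B_k$. Since $[Z,X]$ is a constant, $[Z,[X,K]]=X\varphi\otimes\psi-\varphi\otimes\psi X$. Take symbols in the variable $p$ and divide by the symbol of $\varphi$. This gives
\begin{equation}\label{adj}
Q(z)\psi-\psi X=V_z\,(z-Z).
\end{equation}
Here $P(z)V_z$ is the sum of an integral of the $\hv$, with coefficients analytic in $z$, and a quadratic polynomial in $z$ whose coefficients are adjoint solutions. By continuation through $I_1$, \eqref{adj} holds in the lower half plane too.

The products $\hu_2\hv$ are uniformly tempered. Comparing powers of $z$ in \eqref{adj}, starting from the highest, shows that the coefficients of the quadratic polynomial belong to the same class as $\psi$ and the $\hv$. So we may multiply \eqref{adj} by $\hu_2$, apply $\sharp$ at a point $z'$, and set $z=\bar z'$. The right hand side vanishes, and we get
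\[
\pp_{\bar z}D^\sharp=-Q(\bar z)D^\sharp .
\]
Let $\Phi=\exp\int Q$, continued from $I_1$, where it is real. We have proved that
\begin{equation}\label{uptoC}
D^\sharp=\frac C2\,\frac{\Phi(z)}{\Phi(\bar z)}
\end{equation}
for some complex constant $C$.

\subsection{Normalization and the form of $\Phi$}

Let $N_w$ be the change in $K$ when the endpoint $2$ is moved to $w$. By \eqref{eig}--\eqref{ell},
\begin{equation}\label{Nw}
(Z-\beta_2)N_w(Z-w)=(w-\beta_2)D .
\end{equation}
Take $w'<w''$ in $I_1$, and let $H$ be the bounded function with $-\pp_xH=N_{w''}-N_{w'}$ on the diagonal that belongs to the move from $w'$ to $w''$. Then
\[
\FF H=\frac{(w''-w')(\bar z-\beta_2)}{(z-\bar z)^2(z-\beta_2)(\bar z-w')(\bar z-w'')}\,D^\sharp .
\]
Let $H_\infty$ be a weak limit of $H(Ap)$ as $A\to\infty$. For $z=a+iy$ we find
\[
\FF H_\infty=\frac{C\,\mathcal S(a)g_0(a)}{y^2},\qquad g_0(a)=\frac{w'-w''}{8(a-w'-i0)(a-w''-i0)} .
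\]
Here $\mathcal S(a)=\Phi(a+i0)/\Phi(a-i0)$. This limit exists almost everywhere, has modulus $1$, and equals $1$ on $I_1$.

The indicator function of the sector $2w't<x<2w''t$, $t>0$, has Fourier transform $g_0/y^2$. By Lemma~\ref{lem:free}, $H_\infty$ equals this indicator function on the cone over $I_1$. Inverting the Fourier transform of the $x$-derivative of their difference, we get
\begin{equation}\label{Cauchy}
\operatorname{Re}\int\frac{(C\mathcal S(a)-1)g_0(a)}{\xi-i0-a}\ud a=0,\qquad \xi=x/2t\in I_1 .
\end{equation}
The inversion determines this derivative up to a polynomial in $x$. The polynomial vanishes, because both sides are derivatives of functions of sublinear growth.

The part $C(\mathcal S-1)g_0$ of the numerator contributes a function that is analytic on $I_1$. The part $(C-1)g_0$ contributes $\operatorname{Re}[2\pi i(C-1)g_0(\xi)]$, which is singular at $w'$ unless $C=1$. So $C=1$. Since $\varphi\psi=-\pp_x\rho$, formula \eqref{uptoC} is then \eqref{main}.

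Outside $I_1$ the function $g_0$ is real. So \eqref{Cauchy} says that the Cauchy transform of $g_0\operatorname{Re}(\mathcal S-1)$ vanishes on $I_1$, and therefore identically. Hence $\mathcal S=1$ almost everywhere. This means that $\Phi$ is single valued, and that away from the zero of $P$ the real singularities of $Q$ are simple poles with integer residues.

Finally, $\Delta(a)(a-w_2)\ge0$ on the support of $\nu$, and $\nu\le0$. So \eqref{dz} can be written as
\[
P(z)\Big(Q(z)-\frac1{z-\beta_2}\Big)=-\gamma z^3+\pi_2(z)+\int\Big(\frac1{z-a}+\mathbf 1_{|a|>1}\Big(\frac1a+\frac z{a^2}+\frac{z^2}{a^3}\Big)\Big)\ud\mu(a),
\]
with $\gamma\ge0$, $\mu\ge0$ and $\int(1+a^4)^{-1}\ud\mu<\infty$. If $P$ is constant, integration gives \eqref{typeP}. Otherwise we may substitute so that $P(z)=-z$, and integration gives \eqref{typeA}. The factor $e^{\delta/z}$ comes from the mass of $\mu$ at $0$. This proves Proposition~\ref{prop:one}. \hfill$\square$

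\subsection{Proof of Theorem~\ref{thm:unique}}\label{sec:unique}

Write $N_w=u\otimes v_w$ and $\tilde N_w=\tilde u\otimes\tilde v_w$ for the two limits, with constants absorbed in the sinks. By \eqref{Nw} and \eqref{main}, the bounded functions $H_w$ and $\tilde H_w$ have the same Fourier transform for $\operatorname{Im}z\ne0$. So they differ by a function of $t$ only.

Hence $uv_w=\tilde u\tilde v_w$ on the diagonal. Since $\pp_tH_w=u\,\pp_xv_w-v_w\pp_xu$, the function $uv_w\,\pp_x\log(u/\tilde u)$ depends only on $t$, for every $w$. If it were nonzero, the ratio of two different $v_w$ would depend only on $t$ in an open set. By the adjoint heat equation and analyticity it would then be constant, contrary to Lemma~\ref{lem:dict}(a).

So $u/\tilde u$ depends only on $t$, and is therefore constant. By \eqref{Nw}, $D=\tilde D$. With the two heat equations this shows that $K-\tilde K$ is a function of $p-q$.

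Now fix $t<s$ and translate $p$ and $q$ to infinity along a free ray. There $\rho$ and $\rho_2$ tend to $0$ in $L^1_{\rm loc}$, while $\GG^+(q;p)$ stays bounded below. By \eqref{Kuo}, both $K$ and $\tilde K$ tend to $0$. So $K=\tilde K$ for $t<s$, and everywhere by analyticity. \hfill$\square$

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Separating the two groups}

\begin{proposition}\label{prop:dec}
Let $S$ satisfy Assumption~\ref{ass:tight}. Suppose that $[-3\delta,3\delta]$ is free in both directions, and that equally many left and right endpoints lie above the axis $x=0$. Let $U$ and $W$ be the independent systems formed by the endpoints above and below this axis. Then $U$ and $W$ are tight, every slope that is free for $S$ is free for them, and $\PP(U>0>W)\ge c$.
\end{proposition}

\begin{proof}
It suffices to treat $U$. Let $\mu$ be its law and $d$ the minimum of its lowest path. Put $\mu_0=\mu(\,\cdot\mid d>0)$.

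By freeness and Lemma~\ref{lem:push}, used twice, the upper group of $S$ stays above $1$ and the lower group below $-1$ with probability at least $c$. Given that the axis separates the groups, the upper one has law $\mu_0$. So $\mu_0$ has a bounded density with respect to the law of that group in $S$. It is therefore tight, it has all the free slopes of $S$, and $\mu_0(d>1)\ge c$. Since $\mu(d>s)$ is log-concave in $s$,
\begin{equation}\label{force}
\mu(d>-A)\le e^{CA}\mu(d>0),\qquad A\ge0 .
\end{equation}
We will show that $d$ is tight under $\mu$. Then \eqref{force} gives $\mu(d>0)\ge c$. Moreover $\mu(\,\cdot\mid d>-A)$ lies stochastically between $\mu_0$ and $\mu_0$ lowered by $A$, and the other claims follow.

Fix $k$ with $k\delta>C+1$, and $\delta/2<\delta_1<\dots<\delta_k<\delta$. Let $B_i$ be independent bridges from $(-T,2\delta_iT)$ to $(T,2\delta_iT)$, and put $c_T=\prod_i\PP(B_i(0)\le0)$. Let $\chi(U)$ be the probability that $B_1<\dots<B_k<U$.

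The variable $B_i(t)$ is Gaussian with mean $2\delta_iT$ and variance at most $T$, with equality at $t=0$. Looking at the time when $d$ is attained, we get
\[
\chi(U)\le Cc_Te^{k\delta d}\qquad\text{if }d\le0 .
\]
On the other hand $\chi(U)\ge c_Ac_T$ if $U\ge4\delta|t|-A$. To see this, place the $B_i(0)$ in widely spaced unit intervals below $-A$. The bridges then follow the lines $B_i(0)+2\delta_i|t|$ with high probability.

Let $U^+$ be the system $U$ with these $k$ paths added below it. The paths of $U$ then have a law proportional to $\chi\mu$. The lower bound on $\chi$ gives $\int\chi\ud\mu\ge c\,c_T\,\mu(d>0)$. The upper bound and \eqref{force} then show that $d>-A$ in $U^+$ with probability at least $1-Ce^{-A}$.

On this event the paths of $U$ dominate $\mu_0$ lowered by $A$. So with probability close to $1$, the $(k+1)$st lowest path of $U^+$ stays above $4\delta|t|-A'$. By interlacing, the same holds for the $(k+1)$st lowest path of $U$.

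Given that path, the $k$ lowest paths of $U$ dominate $B_1,\dots,B_k$ conditioned to be ordered and to lie below $4\delta|t|-A'$. This conditioning has probability at least $c\,c_T$. The event that all $B_i(0)\le0$ and $\min B_1\le-A''$ has probability $o(1)\,c_T$ as $A''\to\infty$. So $d$ is tight.
\end{proof}

\subsection{Conclusion}

Add two paths with distinct right slopes in $I$. If no modification of the resulting system is split along any subsequence, then Propositions~\ref{prop:compact} and~\ref{prop:one} give alternative (a).

Otherwise Proposition~\ref{prop:align} and Lemma~\ref{lem:free} give an interval that is free for $S$ in both directions. After a shear $x\mapsto x-2ct$ we may assume that it contains $0$. The paths next to the two gaps have bounded labels. So after adding boundedly many paths with slopes in this interval, equally many left and right endpoints lie above the axis.

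Add twenty further paths to each group, with distinct slopes in the interval, closer to the axis than all others. Their endpoints are marked on both sides. Proposition~\ref{prop:dec} now applies, with a smaller $\delta$.

We check the hypotheses of Proposition~\ref{prop:one} for $W$, taking the two lowest of its twenty new right endpoints as the marked pair. The modifications used in Sections~\ref{sec:marked} and~\ref{sec:one} involve only endpoints of $W$ and new right endpoints in $I$, and they consist of at most six moves. Each is bounded below by interlacing. It is bounded above by $W$ with more paths of the same kind on top, and that system is tight by Proposition~\ref{prop:dec}. So these modifications are tight.

In each of them, only boundedly many right endpoints lie above $I_0$. These are marked, so their weights $\omega_\zeta$ are bounded. Hence none of the systems is split, and \eqref{main} holds for $W$.

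The highest right endpoint of $W$ is marked, so $(Z-\beta_\tp)\hu_\tp$ is proportional to $\varphi$, by \eqref{eig} applied to the two highest endpoints. Since $\hu_\tp\in\operatorname{span}(e_0,e_1)$, the polynomial $P$ vanishes at $\beta_\tp$. Thus $\Phi$ is of Airy type. The same holds for $U$, by the reflection $x\mapsto-x$, which replaces $\Phi(z)$ by $\Phi(-z)$.

The kernels of $U$ and $W$ converge and their extreme paths are tight. So their paths converge in finite-dimensional distributions and are distinct at fixed times. For ensembles with the Brownian Gibbs property, this implies locally uniform convergence in distribution \cite[Proposition 3.6]{CH}.

For finite $n$, the whole system is exactly the pair $(U,W)$ conditioned not to meet. By freeness, a meeting outside $[-\tau,\tau]$ has probability tending to $0$ as $\tau\to\infty$, uniformly in large $n$. The smallest gap between the two limits on $[-\tau,\tau]$ has a log-concave survival function, which is positive at $1$. So this gap has no atom at $0$, and the conditioning passes to the limit. This is alternative (b), and Theorem~\ref{thm:main} is proved. \hfill$\square$

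\end{document}
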